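\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pz}{\mathrm{P}_0}
\newcommand{\Po}{\mathrm{P}_1}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\let\pa\partial

\begin{document}

\title[Wave structure of large solutions]{Pointwise Wave Structure of Large Solutions of the Boltzmann Equation with or without Angular Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized Huygens principle for the nonlinear Boltzmann equation in $\R^3$ under a priori regularity bounds and without any smallness assumption. The potential may be hard or soft, $-3<\gamma\le1$, and the angular kernel only needs a finite momentum transfer. We first show that every smooth solution issued from a localized perturbation of a Maxwellian satisfies a $t^{-3/2}$ decay estimate, with a constant that is polynomial in one weighted $C^K$ norm of the solution. We then show that, unless such a norm blows up or grows faster than a fixed power of time, the solution is given pointwise by explicit Huygens, diffusion and Riesz waves. These waves depend only on the excess mass, momentum and energy, and the error gains a factor $t^{-1/2+\varepsilon}$. Vacuum and polynomial velocity tails are allowed. For small data the result is unconditional, and it gives the pointwise fluid structure for all inverse power laws without Grad's cutoff.
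\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}

We study the Cauchy problem
\begin{equation}\label{BE}
\pa_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad F(0,x,\xi)=F_0(x,\xi),
\end{equation}
for a density $F\ge0$ of particles with position $x\in\R^3$ and velocity $\xi\in\R^3$. The collision operator is
\[
Q(G,F)=\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma\,b(\cos\theta)\,\{G(\xi_*')F(\xi')-G(\xi_*)F(\xi)\}\,d\sigma d\xi_*,
\]
where $\theta$ is the angle between $\sigma$ and $\xi-\xi_*$, and
\[
\xi'=\frac{\xi+\xi_*}2+\frac{|\xi-\xi_*|}2\sigma,\qquad \xi_*'=\frac{\xi+\xi_*}2-\frac{|\xi-\xi_*|}2\sigma .
\]
After the usual symmetrization, $b\ge0$ is supported in $\theta\le\pi/2$. Our only assumptions on the kernel are
\begin{equation}\label{kernel}
-3<\gamma\le1,\qquad 0<\int_{S^2}\theta^2\,b(\cos\theta)\,d\sigma<\infty .
\end{equation}
They cover hard spheres and all hard and soft potentials with Grad's cutoff. They also cover the non-cutoff kernels
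\begin{equation}\label{noncutoff}
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,
\end{equation}
among which are the inverse power laws, $\gamma=1-4s$.

Let $\M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\M+g$. We do not factor out $\M^{1/2}$, because a large perturbation need not decay that fast in $\xi$. Then
\begin{equation}\label{eq-g}
\pa_tg+\xi\cdot\nabla_xg=Lg+Q(g,g),\qquad Lg=Q(\M,g)+Q(g,\M).
\end{equation}
The projection onto the five-dimensional space $\mathcal N=\operatorname{span}\{\M,\xi_i\M,|\xi|^2\M\}$ is
\begin{equation}\label{P0}
\Pz g=\Big[\varrho+\mm\cdot\xi+(\pp-\varrho)\frac{|\xi|^2-3}2\Big]\M,\qquad
(\varrho,\mm,\pp)=\int\Big(1,\xi,\frac{|\xi|^2}3\Big)g\,d\xi ,
\end{equation}
and $\Po=\mathrm{Id}-\Pz$. We use the density, momentum and pressure $(\varrho,\mm,\pp)$ as coordinates on $\mathcal N$.

\subsection{Main results}

Let $\br\xi=(1+|\xi|^2)^{1/2}$. We write $X_k$ for the Hilbert space with norm $|h|_k=|\br\xi^kh|_{L^2_\xi}$, and $\HH=L^2(\M^{-1}d\xi)$. For $h=h(x,\xi)$ we put
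\[
[h]_K(x)=\sum_{|\alpha|\le K}\sup_\xi\,\br\xi^K|\pa^\alpha_{x,\xi}h(x,\xi)|,\qquad \|h\|_K=\sup_x\,[h]_K(x).
\]
A \emph{solution of order $K$} on $[0,T_*)$ is a nonnegative $C^1$ solution of \eqref{BE}, of class $C^K$ in $(x,\xi)$, such that
\[
A_K(t)=2+\sup_x\,\br x^K[F_0-\M]_K(x)+\sup_{0\le t'\le t}\|F(t')\|_K
\]
is finite for every $t<T_*$. Spatial decay is thus imposed only on the initial datum.

The first result is an a priori estimate that holds for every smooth solution.

\begin{theorem}\label{thm:decay}
Assume \eqref{kernel}. There are $K_0$ and $C_0$, depending only on $\gamma$ and $b$, such that every solution of order $K_0$ satisfies, for $0\le t<T_*$,
\[
(1+t)^{3/2}\sup_x|F(t,x,\cdot)-\M|_{L^2_\xi}+(1+t)^{3/4}\|F(t)-\M\|_{L^2_{x,\xi}}\le C_0\,A_{K_0}(t)^{C_0}.
\]
\end{theorem}

To describe the waves, let
\[
(\varrho_0,\mm_0,\pp_0)=\iint\Big(1,\xi,\frac{|\xi|^2}3\Big)(F_0-\M)\,d\xi dx .
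\]
Let $\vv=\sqrt{5/3}$ be the sound speed. Let $\mu,\kappa>0$ be the Chapman--Enskog viscosity and thermal diffusivity, defined in Section \ref{sec:LS}, and put $a=(2\mu+\kappa)/3$. We define $W(t,x,\cdot)\in\mathcal N$ through the Fourier transforms of its coordinates. For $\eta=r\omega$ with $|\omega|=1$, they are
\begin{equation}\label{W}
\begin{aligned}
\hat\pp&=e^{-ar^2t}\big(\pp_0\cos(\vv rt)-i\vv\,(\omega\cdot\mm_0)\sin(\vv rt)\big),\\
\hat\mm&=e^{-ar^2t}\big((\omega\cdot\mm_0)\cos(\vv rt)-i\vv^{-1}\pp_0\sin(\vv rt)\big)\omega
+e^{-\mu r^2t}\big(\mm_0-(\omega\cdot\mm_0)\omega\big),\\
\hat\varrho&=\vv^{-2}\hat\pp+e^{-\kappa r^2t}(\varrho_0-\vv^{-2}\pp_0).
\end{aligned}
\end{equation}
The function $W$ consists of a Huygens wave of height $t^{-2}$ on the sphere $|x|=\vv t$, diffusion waves of height $t^{-3/2}$ at the origin, and a Riesz wave of size $|x|^{-3}$ in between. Finally, put
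\[
\Psi_N(t,x)=\left[(1+t)^{-2}\Big(1+\frac{(|x|-\vv t)^2}{1+t}\Big)^{-1}+(1+t)^{-3/2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-3/2}\right]\Big(1+\frac{(|x|-\vv t)_+}{\sqrt{1+t}}\Big)^{-N}.
\]

\begin{theorem}[Huygens principle for large data]\label{thm:main}
Assume \eqref{kernel}. There is $\delta_0>0$, depending only on $\gamma$ and $b$, with the following property. For every integer $N\ge0$ and every $0<\varepsilon<1/2$ there is $K$ such that, if $F$ is a solution of order $K$ on $[0,\infty)$ and
\begin{equation}\label{hyp}
A_K(t)\le A\,(1+t)^{\delta_0}\qquad(t\ge0)
\end{equation}
for some $A<\infty$, then for all $t\ge1$ and $x\in\R^3$
\begin{equation}\label{main}
[F(t)-\M-W(t)]_N(x)\le C\,(1+t)^{-\frac12+\varepsilon}\,\Psi_N(t,x),\qquad [F(t)-\M]_N(x)\le C\,\Psi_N(t,x).
\end{equation}
The constant $C$ depends only on $\gamma,b,N,\varepsilon$ and $A$.
\end{theorem}

\begin{corollary}\label{cor:Lq}
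Let $F$ be as in Theorem \ref{thm:main} with $N=4$. If $(\mm_0,\pp_0)\ne0$, then for $1\le q\le2$ and large $t$
\[
\|F(t)-\M\|_{L^q_{x,\xi}}\approx t^{-2+\frac5{2q}} .
\]
In particular, the $L^1$ distance to equilibrium grows like $t^{1/2}$. If $(\mm_0,\pp_0)=0$, this distance is $O(t^\varepsilon)$.
\end{corollary}

\begin{corollary}\label{cor:small}
Assume $-3<\gamma\le1$ and \eqref{noncutoff}, and fix $N$ and $\varepsilon$. Let $f_0$ be a Schwartz function. If $\alpha>0$ is small enough and $F_0=\M+\alpha\M^{1/2}f_0\ge0$, then \eqref{BE} has a global solution satisfying \eqref{main}.
\end{corollary}

\subsection{Method of proof}

Waves of the form \eqref{W} were studied for the compressible Navier--Stokes equations by Hoff--Zumbrun \cite{HZ} and Liu--Wang \cite{LW}. Liu and Yu \cite{LY1,LY2} developed the pointwise theory of the hard sphere Boltzmann equation, and Lee--Liu--Yu \cite{LLY} considered hard potentials. Our starting point is the paper of Lin, Wang and Wu \cite{LWW} on the linearized cutoff equation. It contains the fluid structure for $0\le\gamma<1$, while for $-2<\gamma<0$ it gives only a rate of decay inside the finite Mach number region. Spatial decay for the nonlinear soft potential problem was obtained in \cite{LLWW}.

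The closest results to ours are \cite{LWW2,LWW3}. They establish the nonlinear wave structure for small data, for hard spheres and for cutoff kernels with $0\le\gamma<1$. The profile $\Psi_0$ appears there, and \cite{LWW3} raises the question for general potentials with or without cutoff. Without cutoff, decay rates of global norms are known near equilibrium \cite{Strain,CG,CDL}.

For large data, Desvillettes and Villani \cite{DV} proved convergence to equilibrium in bounded domains, assuming uniform regularity and a pointwise lower bound. See \cite{HJKLP} for a recent conditional theory, and \cite{HHW} for the decay of large Navier--Stokes flows in $\R^3$. Slowly growing a priori bounds were first used by Toscani and Villani \cite{TV}, in the homogeneous case. Theorem \ref{thm:decay} is a whole space counterpart of \cite{DV}. We know of no earlier pointwise description of the fluid waves for large solutions of \eqref{BE}, nor for its non-cutoff version.

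The proof has three steps. First we construct the Green's function in polynomially weighted spaces. The eigenvalues of Ellis and Pinsky \cite{EP} are not available when there is no spectral gap. We replace them by a finite Chapman--Enskog expansion together with Grad's initial layer \cite{Grad1}. The error is controlled by a decay estimate that combines the splitting of Caflisch \cite{Caf} (see also \cite{GMM}), Kawashima's compensating function \cite{Kaw}, and a velocity splitting as in \cite{SG}. We allow any finite loss of weights and derivatives.

Next we recover the loss by interpolation, at the price of replacing the quadratic term by a power $p<2$. The equation then reduces to a scalar integral inequality for the local size of $F-\M$. The $H$-theorem provides a long time interval on which this size is small. The integral inequality shows that it remains small afterwards and decays at the linear rate.

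Finally, two iterations of the same inequality turn the decay in time into the pointwise structure.

\subsection{Significant points of the paper}

\begin{itemize}
\item \emph{Large data.} No lower bound on $F$ or on its density is needed. The entropy dissipation is used only to make $Q(F,F)$ small. The operator $t\nabla_x+\nabla_\xi$, which serves in \cite{GMM,LWW} to prove regularization, then shows that a nearly free flow with bounded velocity derivatives is nearly independent of $x$.

\item \emph{General kernels.} The linear estimates are proved for bounded truncations of the kernel, uniformly in the truncation. They use neither the regularity of the gain term nor hypoellipticity. For this reason one proof applies with and without cutoff.

\item \emph{The hypothesis.} Global regularity for large data is an open problem, and we do not prove \eqref{hyp}. It is an assumption of the same type as in \cite{DV}. For the kernels \eqref{noncutoff} with $0\le\gamma+2s\le2$, Imbert and Silvestre \cite{IS} derive uniform bounds on all the norms $\|F\|_K$ from bounds on the mass, energy and entropy densities. Their theorem is written for periodic solutions, a restriction that they describe as inessential. We do not use it here.

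\item \emph{Sharpness and limitations.} The exponent $\frac12$ in \eqref{main} cannot be increased in general. Indeed, a translation of $F_0$ does not change $W$, while it changes the diffusion waves in $F$ by a relative amount $t^{-1/2}$. In contrast with \cite{LWW,LWW3}, we need smooth data. Since our data decay only polynomially, so do our bounds ahead of the sound front.
\end{itemize}

Section \ref{sec:pre} contains the estimates on $Q$. Sections \ref{sec:LS} and \ref{sec:WR} construct the Green's function. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay}, and the remaining results in Section \ref{sec:global}.

\section{Basic properties of the collision operator}\label{sec:pre}

Put $c_\theta=\cos(\theta/2)$, $s_\theta=\sin(\theta/2)$ and $d\beta=2\pi b(\cos\theta)\sin\theta\,d\theta$. Then $b\,d\sigma=d\beta\,de$ and
\begin{equation}\label{prime}
\xi'=c_\theta^2\,\xi+s_\theta^2\,\xi_*+c_\theta s_\theta|\xi-\xi_*|\,e,
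\end{equation}
where $de$ is the uniform probability measure on the unit vectors orthogonal to $\xi-\xi_*$. For fixed $\theta$ and $Y\ge0$, polar coordinates centered at $\xi_*$ and at $\xi$ give the standard formulas (see \cite{ADVW})
\begin{align}
\iint Y(\xi',|\xi-\xi_*|)\,de\,d\xi&=c_\theta^{-3}\int Y(\xi,|\xi-\xi_*|/c_\theta)\,d\xi,\label{cv1}\\
\iint Y(\xi',|\xi-\xi_*|)\,de\,d\xi_*&=s_\theta^{-3}\int Y(\xi_*,|\xi-\xi_*|/s_\theta)\,d\xi_*.\label{cv2}
\end{align}

Let $Q_n$ and $L_n$ be the operators obtained on replacing $r^\gamma$ by $\phi_n(r)=\min\{r^\gamma,n\}$ and $d\beta$ by $d\beta_n=\one_{\theta\ge1/n}\,d\beta$. We take $n\ge n_0$, where $\beta_{n_0}\neq0$. \emph{The constants in all estimates below are independent of $n$.} Note that
\begin{equation}\label{phi}
\min\{1,y^\gamma\}\,\phi_n(r)\le\phi_n(yr)\le\max\{1,y^\gamma\}\,\phi_n(r)\qquad(y,r>0).
\end{equation}
With $\nu_n(\xi)=\phi_n(\br\xi)\ge\br\xi^{-3}$, it follows that for each $j\geq 0$
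\begin{equation}\label{nu}
c\,\nu_n(\xi)\le\int\phi_n(|\xi-\xi_*|)\,\br{\xi_*}^j\M_*\,d\xi_*\le C_j\,\nu_n(\xi).
\end{equation}
For fixed $n$, the operator $L_n$ is bounded on $X_k$ for $k\ge4$, by \eqref{cv1}, \eqref{cv2} and $\br{\xi'}\le\br\xi\br{\xi_*}$. It is bounded, self-adjoint and nonpositive on $\HH$, and $\Pz L_n=L_n\Pz=0$.

The change of variables behind \eqref{cv1} also gives, with $r=|\xi-\zeta|$ and $e\perp\xi-\zeta$,
\begin{equation}\label{rep}
Q_n(G,F)(\xi)=\iint G(\zeta)\Big\{\frac{\phi_n(r/c_\theta)}{c_\theta^3}\int F\big(\xi+r\tan(\tfrac\theta2)e\big)\,de-\phi_n(r)F(\xi)\Big\}\,d\beta_n\,d\zeta .
\end{equation}
The same formula without truncation gives the usual meaning of $Q$.

\begin{lemma}\label{lem:bil}
For each $j\ge0$ there is a sequence $\epsilon_n\to0$ such that, at every $x$,
\[
[Q(G,F)]_j\lesssim[G]_{j+12}[F]_{j+12},\qquad [(Q-Q_n)(G,F)]_j\le\epsilon_n[G]_{j+12}[F]_{j+12}.
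\]
\end{lemma}

\begin{proof}
By \eqref{phi}, Taylor's formula and $\int e\,de=0$, the expression in braces in \eqref{rep}, truncated or not, is bounded by
\begin{equation}\label{brace}
C\theta^2\,r^\gamma\br r^2\sup_{z\perp\xi-\zeta}\big(|F|+|\nabla_\xi^2F|\big)(\xi+z).
\end{equation}
For such $z$ we have $|\xi+z|^2+|\zeta|^2=|\xi|^2+|\zeta+z|^2$, and hence $\br\xi\le\br{\xi+z}\br\zeta$. The supremum is therefore at most $C(\br\zeta/\br\xi)^{j+4}[F]_{j+4}$. Integrating in $\zeta$, we bound $\br\xi^j|Q(G,F)|$, with a factor $\br r$ to spare.

The integrands of $Q$ and $Q_n$ agree unless $\theta<1/n$ or $r^\gamma>n/2$. These regions contribute a factor tending to zero, by \eqref{kernel} and the spare factor. Derivatives are handled by Leibniz' rule, which holds in $\xi$ by translation invariance.
\end{proof}

Estimates of the next type are known for particular classes of kernels; see \cite{GMM,AMSY}. We need one that is uniform in $n$.

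\begin{lemma}\label{lem:diss}
There is an integer $k_0\ge7$ such that for every integer $k\ge k_0$ there are $c,C,R>0$ with
\[
\re(L_nh,h)_{X_k}\le-c\,|h|_{k-3/2}^2+C\,|\one_{|\xi|\le R}h|_k^2 .
\]
\end{lemma}

\begin{proof}
Let $m=\br\xi^{2k}$. In the identity
\[
(Q_n(\M,h),h)_{X_k}=\int\phi_n\M_*\,h\,(\overline{h'}m'-\overline hm)\,de\,d\beta_n\,d\xi_*d\xi
\]
we use $2|h||h'|\le c_\theta^{-4}|h|^2+c_\theta^4|h'|^2$. By \eqref{cv1} and $\phi_n(r/c_\theta)\le\phi_n(r)/c_\theta$, the integral of $c_\theta^4|h'|^2m'$ is at most that of $|h|^2m$. Thus
\[
\re(Q_n(\M,h),h)_{X_k}\le\frac12\int\phi_n\M_*|h|^2\Big(c_\theta^{-4}\int m'\,de-m\Big)\,d\beta_n\,d\xi_*d\xi .
\]
From \eqref{prime}, $\br{\xi'}^2=c_\theta^2\br\xi^2+s_\theta^2\br{\xi_*}^2+2c_\theta s_\theta|\xi-\xi_*|\,e\cdot\xi_*$. The binomial formula gives
\[
c_\theta^{-4}\int m'\,de-m\le(c_\theta^{2k-4}-1)m+C_k\theta^2\br\xi^{2k-2}\br{\xi_*}^{2k}.
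\]
Since $c_\theta^{2k-4}-1\le-s_\theta^2$, we obtain from \eqref{nu} that
\begin{equation}\label{d1}
\re(Q_n(\M,h),h)_{X_k}\le-c_1|\nu_n^{1/2}h|_k^2+C_k|\nu_n^{1/2}h|_{k-1}^2,
\end{equation}
where $c_1>0$ does not depend on $k$.

To estimate $Q_n(h,\M)$ at the point $\xi$, we write $\M=\M_1^\xi+\M_2^\xi$ with
\[
\M_1^\xi(y)=\one_{|\xi|\ge10}\,\chi(100|y|/\br\xi)\,\M(y).
\]
Here and below, $0\le\chi\le1$ is a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The $C^2$ norm of $\M_2^\xi$ is $O(e^{-c|\xi|^2})$. By \eqref{brace}, its contribution to $(Q_n(h,\M),h)_{X_k}$ is at most
\begin{equation}\label{d2}
C_k\iint e^{-c|\xi|^2/2}|h(\xi)||h(\zeta)|\,|\xi-\zeta|^\gamma\br\zeta^2\,d\zeta d\xi\le C_k|h|_5^2 .
\end{equation}
Since $\M_1^\xi(\xi)=0$, the other part has no loss term. Its contribution is at most
\[
I=\int\phi_n\M\,|h_*||h'|\,m'\,\one_{\{|\xi'|\ge10,\ |\xi|\le\br{\xi'}/50\}}\,de\,d\beta_n\,d\xi_*d\xi .
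\]
On this set, the inequality $|\xi'|\le2|\xi|+s_\theta|\xi_*|$ implies $\br{\xi'}\le1.1\,s_\theta\br{\xi_*}$. Hence $m'\le(1.1s_\theta)^k\br{\xi_*}^k\br{\xi'}^k$. The Cauchy--Schwarz inequality, \eqref{cv2} and \eqref{nu} give
\[
I\le C\int(1.1s_\theta)^ks_\theta^{-2}\,d\beta\;|\nu_n^{1/2}h|_k^2\le C\,(4/5)^{k}\,|\nu_n^{1/2}h|_k^2,
\]
with $C$ independent of $k$. For large $k$ this is absorbed by \eqref{d1}. The lower order terms in \eqref{d1} and \eqref{d2} are absorbed outside a large ball.
\end{proof}

The next lemma replaces the spectral gap. As in \cite{Mou}, the idea is to compare with Maxwellian molecules. For $R\ge1$ let
\[
\mathcal D_R(h)=-(L_nh,h)_\HH+|\one_{|\xi|>R}h|_\HH^2 .
\]

\begin{lemma}\label{lem:coer}
For $h\in\HH$ and $R\ge1$ we have $|\Po h|_\HH^2\le CR^3\,\mathcal D_R(h)+Ce^{-R^2/4}|h|_\HH^2$.
\end{lemma}

\begin{proof}
Let $\psi=\Po h/\M$ and $\Delta\psi=\psi'+\psi_*'-\psi-\psi_*$, so that
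\[
-(L_nh,h)_\HH=\frac14\int\phi_n\M\M_*|\Delta\psi|^2\,de\,d\beta_n\,d\xi_*d\xi .
\]
Fix $\xi+\xi_*$ and $r=|\xi-\xi_*|$. Then $\Delta\psi=Y(\sigma)-Y(\sigma_0)$, where $\sigma_0=(\xi-\xi_*)/r$ and $Y$ is an even function on $S^2$. Let $Y_l$ be its spherical harmonic components. By the Funk--Hecke formula, the integral over $(\sigma_0,\sigma)$ equals
\[
2\sum_{l\ge2}\|Y_l\|_{L^2(S^2)}^2\int\big(1-P_l(\cos\theta)\big)\,d\beta_n .
\]
Laplace's integral for the Legendre polynomials gives $|P_l(\cos\theta)|\le1-\frac12\sin^2\theta$ for $l\ge2$. Therefore
\[
-(L_nh,h)_\HH\ge c\int\phi_n\M\M_*|\Delta\psi|^2\,d\sigma d\xi_*d\xi .
\]
On the other hand, the classical spectral gap for the constant kernel \cite{Grad2} states that
\[
|\Po h|_\HH^2\le C\int\M\M_*|\Delta\psi|^2\,d\sigma d\xi_*d\xi .
\]
In this last integral, the region $r<r_0$ contributes at most $Cr_0^3|\Po h|_\HH^2$, which we absorb by fixing $r_0$ small. On $r_0\le r\le2R$ we have $\phi_n\gtrsim R^{-3}$. The region $r>2R$ contributes at most
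\[
C\iint_{r>2R}\M\M_*|\psi|^2\,d\xi_*d\xi\lesssim|\one_{|\xi|>R}\Po h|_\HH^2+e^{-R^2/4}|h|_\HH^2 .
\]
Since $|\one_{|\xi|>R}\Pz h|_\HH^2\lesssim e^{-R^2/4}|h|_\HH^2$, the lemma follows.
\end{proof}

\section{Long wave-short wave decomposition}\label{sec:LS}

Let $T_\eta(t)=e^{t(L_n-i\xi\cdot\eta)}$. On $X_k$ and on $\HH$, its generator is a bounded perturbation of a skew-adjoint operator, so the energy identities below are justified. We shall separate long and short waves at $|\eta|\approx(1+t)^{-1/3}$.

\begin{lemma}\label{lem:T}
Let $k\ge k_0$ and $N\ge1$ be integers, and let $\lambda=\min\{1,|\eta|\}^{5/2}$. Then
\begin{align}
|T_\eta(t)h|_k&\lesssim(1+t)|h|_k,\label{Ta}\\
|T_\eta(t)h|_k&\lesssim\lambda^{-1/2}(1+\lambda t)^{-N}|h|_{k+6N}\qquad(\eta\ne0),\label{Tb}\\
|T_0(t)\Po h|_k&\lesssim(1+t)^{-N}|h|_{k+6N}.\label{Tc}
\end{align}
\end{lemma}

\begin{proof}
Let $j\in\{k,k+6N\}$. By Lemma \ref{lem:diss} there is a bounded, compactly supported function $q(\xi)\ge0$ such that $\re((L_n-q)h,h)_{X_j}\le-c|h|_{j-3/2}^2$ for both values of $j$. We have $T_\eta(t)h=h_1+h_2$, where $(h_1,h_2)\in X_j\times\HH$ solves
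\[
\begin{aligned}
\pa_th_1+i\xi\cdot\eta\,h_1&=(L_n-q)h_1+\one_{|\xi|>R}h_2,&\qquad h_1(0)&=h,\\
\pa_th_2+i\xi\cdot\eta\,h_2&=(L_n-\one_{|\xi|>R})h_2+qh_1,& h_2(0)&=0 .
\end{aligned}
\]
With constants independent of $R$,
\begin{equation}\label{en}
\frac d{dt}|h_1|_j^2\le-c|h_1|_{j-3/2}^2+Ce^{-R^2/4}|h_2|_\HH^2,\qquad
\frac d{dt}|h_2|_\HH^2\le-2\mathcal D_R(h_2)+C|h_1|_0|h_2|_\HH .
\end{equation}
The choice $R=\infty$ gives \eqref{Ta}.

For $\eta=|\eta|\omega\ne0$ we use a compensating function \cite{SK,Kaw}. Let $\Pi$ be the orthogonal projection of $\HH$ onto $\mathcal N+(\xi\cdot\omega)\mathcal N$. On this space write $\mathsf A=\Pi(\xi\cdot\omega)\Pi=\sum\alpha_l\pi_l$, with distinct eigenvalues $\alpha_l$. Since $\mathsf A=\xi\cdot\omega$ on $\mathcal N$, no eigenvector lies in $\mathcal N$. The skew-adjoint operator $\mathsf S=2\sum_{l\ne l'}(\alpha_l-\alpha_{l'})^{-1}\pi_l\Po\pi_{l'}$ therefore satisfies
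\[
\tfrac12(\mathsf S\mathsf A-\mathsf A\mathsf S)+\Po=\sum\pi_l\Po\pi_l>0 .
\]
Extending $\mathsf S$ by zero, we get $\re(\mathsf S(\xi\cdot\omega)f,f)_\HH\ge c|f|_\HH^2-C|\Po f|_\HH^2$. By rotation, the constants do not depend on $\omega$.

Let $\varpi=\min\{1,|\eta|^2\}$ and $\mathcal I=-\min\{|\eta|,|\eta|^{-1}\}(i\mathsf Sh_2,h_2)_\HH$. The Cauchy--Schwarz inequality for the form $\mathcal D_R$ gives $|\mathsf S(L_n-\one_{|\xi|>R})f|_\HH^2\lesssim\mathcal D_R(f)$. Hence, by Lemma \ref{lem:coer}, for large $R$,
\[
\frac{d\mathcal I}{dt}\le-c\varpi|h_2|_\HH^2+CR^3\mathcal D_R(h_2)+C|h_1|_0|h_2|_\HH .
\]
For a small constant $c_2$, the quantity $E=|h_2|_\HH^2+c_2R^{-3}\mathcal I$ is comparable to $|h_2|_\HH^2$ and satisfies
\begin{equation}\label{E}
\frac{dE}{dt}\le-c\lambda_1|h_2|_\HH^2+C\lambda_1^{-1}|h_1|_4^2,\qquad\lambda_1=\varpi R^{-3}.
\end{equation}
If $\eta=0$ and $\Pz h=0$, then $\Pz h_2=-\Pz h_1$. In that case \eqref{en} and Lemma \ref{lem:coer} give \eqref{E} directly, with $E=|h_2|_\HH^2$ and with $\varpi$ and $\lambda$ replaced by $1$.

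Now choose $R=R_1\varpi^{-1/12}$. Then $\lambda_1=R_1^{-3}\lambda$ and $e^{-R^2/4}\lesssim R^{-30}=R_1^{-24}\lambda_1^2$. Taking first $c_3$ small and then $R_1$ large, we see that $\mathcal E_j=|h_1|_j^2+c_3\lambda_1E$ satisfies
\[
\frac{d\mathcal E_j}{dt}\le-c\big(|h_1|_{j-3/2}^2+\lambda^2|h_2|_\HH^2\big).
\]
In particular $|h_1(t)|_{k+6N}\le|h|_{k+6N}$. For $\rho\ge1$ we then have $|h_1|_k^2\le\rho^3|h_1|_{k-3/2}^2+\rho^{-12N}|h|_{k+6N}^2$, and so
\[
\frac{d\mathcal E_k}{dt}\le-c\lambda\rho^{-3}\big(\mathcal E_k-\rho^{-12N}|h|_{k+6N}^2\big),\qquad
\mathcal E_k(t)\le\big(e^{-c\lambda t/\rho^3}+\rho^{-12N}\big)|h|_{k+6N}^2 .
\]
Take $\rho=(1+\lambda t)^{1/6}$. Since $|h_1+h_2|_k^2\lesssim\lambda^{-1}\mathcal E_k$, this proves \eqref{Tb} and \eqref{Tc}.
\end{proof}

By \eqref{Tc}, the formula $L_n^{-1}h=-\int_0^\infty T_0(t)h\,dt$ inverts $L_n$ on functions with $\Pz h=0$. It is bounded from $X_{k+12}$ to $X_k$, uniformly in $n$. Define
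\[
\mu_n=-\int\xi_1\xi_2\,L_n^{-1}(\xi_1\xi_2\M)\,d\xi,\qquad
\kappa_n=-\frac1{10}\int\xi_1(|\xi|^2-5)\,L_n^{-1}\big(\xi_1(|\xi|^2-5)\M\big)\,d\xi .
\]
By the spectral theorem,
\[
\int_0^\infty(T_0(t)f,f)_\HH\,dt=\sup_{h\in\HH}\{2\re(f,h)_\HH+(L_nh,h)_\HH\}.
\]
Thus $\mu_n$ and $\kappa_n$ are nonincreasing in $n$. Taking for $h$ a small multiple of $f$ shows that they are bounded away from zero. Their limits are the coefficients $\mu$ and $\kappa$ in \eqref{W}.

\begin{proposition}\label{prop:LS}
For every $N$ there are $\eta_0\in(0,1)$, $k'$, and polynomials in $\eta$
\[
U(\eta):\mathcal N\to X_{k_0},\qquad\Lambda(\eta):\mathcal N\to\mathcal N,\qquad V(\eta):X_{k'}\to\mathcal N,
\]
with coefficients bounded uniformly in $n$, such that $U(0)=\mathrm{Id}$, $V(0)=\Pz$, and for all $\eta$
\begin{equation}\label{LSest}
\big|T_\eta(t)h-\chi(|\eta|/\eta_0)\,U(\eta)e^{t\Lambda(\eta)}V(\eta)h\big|_{k_0}\lesssim(1+t)^{-N}|h|_{k'} .
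\end{equation}
For $\eta=r\omega$ with $|\omega|=1$ and $-2\eta_0\le r\le2\eta_0$, the matrix $\Lambda$ acts on $\mm\perp\omega$ as an even scalar function $\lambda_\perp(r)=-\mu_nr^2+O(r^4)$. It acts on $(\varrho,\omega\cdot\mm,\pp)$ as a matrix independent of $\omega$, with the analytic spectral decomposition
\begin{equation}\label{eig}
\sum_{j=-1}^1\lambda_j(r)\Pi_j(r),\qquad\lambda_j(r)=ij\vv r-a_jr^2+O(r^3),\qquad a_0=\kappa_n,\quad a_{\pm1}=\frac{2\mu_n+\kappa_n}3 .
\end{equation}
In these expansions, each error term is at most half of the quadratic term in modulus.
\end{proposition}

\begin{proof}
Let $J=3N+6$. Below, $U_j,\Lambda_j,V_j,y_j$ are homogeneous polynomials of degree $j$ in $\eta$, and $U,\Lambda,V$ denote the sums over $j\le J$.

\emph{Chapman--Enskog expansion.} Let $U_0=\mathrm{Id}$ and $\Lambda_0=0$. For $j\ge1$ put
\[
\Lambda_j=-i\Pz(\xi\cdot\eta)U_{j-1},\qquad U_j=L_n^{-1}\Big(i(\xi\cdot\eta)U_{j-1}+\sum_{l=1}^jU_{j-l}\Lambda_l\Big).
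\]
The argument of $L_n^{-1}$ is annihilated by $\Pz$, since $\Pz U_l=0$ for $l\ge1$. In every $X_k$ we have
\begin{equation}\label{CE}
(L_n-i\xi\cdot\eta)U-U\Lambda=O(|\eta|^{J+1})\qquad(|\eta|\le1).
\end{equation}
The construction commutes with $O(3)$, which gives the stated block structure and the evenness of $\lambda_\perp$. On the $3\times3$ block, $\Lambda_1/r$ has the simple eigenvalues $0$ and $\pm i\vv$, with orthonormal eigenvectors
\[
E_0=\frac{|\xi|^2-5}{\sqrt{10}}\M,\qquad E_{\pm1}=\frac1{\sqrt2}\Big(\frac{|\xi|^2}{\sqrt{15}}\mp\xi\cdot\omega\Big)\M .
\]
Perturbation theory for simple eigenvalues, applied to $\Lambda/r$, gives \eqref{eig} with $a_jr^2=-(\Lambda_2E_j,E_j)_\HH$. Here $\Lambda_2=\Pz(\xi\cdot\eta)L_n^{-1}\Po(\xi\cdot\eta)$. By parity and isotropy, $a_0=\kappa_n$ and $a_{\pm1}=\frac12(\frac23\kappa_n+\frac43\mu_n)$. We fix $\eta_0$ small. Then $\|e^{t\Lambda}\|\lesssim e^{-c|\eta|^2t}$ for $|\eta|\le2\eta_0$.

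\emph{Initial layer.} Let $V_0=\Pz$ and $y_0(t)=T_0(t)\Po h$. For $j\ge1$ put
\[
\Pz y_j(t)=i\int_t^\infty\Pz(\xi\cdot\eta)y_{j-1}(s)\,ds,\qquad V_jh=-\Pz y_j(0),
\]
\[
\Po y_j(t)=-T_0(t)\sum_{l=1}^jU_lV_{j-l}h-i\int_0^tT_0(t-s)\Po(\xi\cdot\eta)y_{j-1}(s)\,ds .
\]
By \eqref{Tc} and induction, for all $j,k,N'$ there is $k'$ such that $|y_j(t)|_k\lesssim|\eta|^j(1+t)^{-N'}|h|_{k'}$. For $j\ge1$ we have
\[
\pa_ty_j=L_ny_j-i(\xi\cdot\eta)y_{j-1},\qquad y_j(0)+\sum_{l=0}^jU_lV_{j-l}h=0 .
\]
Let $z=Ue^{t\Lambda}Vh+\sum_{j\le J}y_j$ and $|\eta|\le\eta_0$. By these identities and \eqref{CE}, both $z(0)-h$ and $(\pa_t+i\xi\cdot\eta-L_n)z$ are $O(|\eta|^{J+1}|h|_{k'})$ in $X_{k_0}$. Duhamel's formula and \eqref{Ta} give
\[
|T_\eta(t)h-Ue^{t\Lambda}Vh|_{k_0}\lesssim\big((1+t)^{-N}+(1+t)^2|\eta|^{J+1}\big)|h|_{k'} .
\]
This proves \eqref{LSest} for $|\eta|\le\eta_0(1+t)^{-1/3}$.

For the remaining $\eta$ we have $\lambda\gtrsim(1+t)^{-5/6}$ and $|\eta|^2\gtrsim(1+t)^{-2/3}$. By \eqref{Tb} with a larger $N$, each of the two terms in \eqref{LSest} then satisfies the bound separately.
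\end{proof}

\section{Wave-remainder decomposition}\label{sec:WR}

Let $\mathbb F(t,x)$ be the inverse Fourier transform of $\chi Ue^{t\Lambda}V$, where $\chi=\chi(|\eta|/\eta_0)$. Let $\mathcal R(t,x)$ be that of $\br\eta^{-4}(T_\eta(t)-\chi Ue^{t\Lambda}V)$. The solution operator of $\pa_t+\xi\cdot\nabla_x-L_n$ is then
\begin{equation}\label{G}
\mathbb G^th=\mathbb F(t)*h+\mathcal R(t)*(1-\Delta_x)^2h .
\end{equation}
Operator norms are taken from $X_{k'}$ to $L^2_\xi$, with $k'$ large. We put
\[
\tau=\tau(t)=\sqrt{1+t},\qquad w(t,x)=1+\frac{(|x|-\vv t)_+}\tau,
\]
and, for $l\ge0$ and a parameter $N\ge4$,
\[
\Phi_l(t,x)=\tau^{-4-l}\Big(1+\frac{||x|-\vv t|}\tau\Big)^{-N}+(\tau+|x|)^{-3-l}w^{-N}.
\]
Direct integration and the triangle inequality give
\begin{align}
\|\Phi_l(t)\|_{L^q}&\lesssim\tau^{-l}\big(\tau^{-4+5/q}+\tau^{-3+3/q}\big)&&(1\le q\le\infty),\label{PhiLq}\\
\Phi_l(t-s,x-y)&\lesssim\Big(1+\frac{s+|y|}{\tau(t-s)}\Big)^{N+4+l}\Phi_l(t,x)&&(0\le s\le t).\label{slow}
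\end{align}

\subsection{Estimates on the wave part}

We call a function $f(t,r)$, $r\in\R$, \emph{admissible} if $r\mapsto f(t,r/\tau)$ is bounded in the Schwartz space, uniformly in $t$.

\begin{lemma}\label{lem:fourier}
Let $d\in\{-1,0,1,2\}$. Let $f(t,r)$ be even and Schwartz in $r$, and suppose that
\[
r^df=\sum_{j=-1}^1e^{ij\vv rt}f_j
\]
with admissible $f_j$. If $l=|\alpha|-d\ge0$, then the inverse Fourier transform of $\eta^\alpha f(t,|\eta|)$ is $O(\Phi_l)$ for every $N$.
\end{lemma}

\begin{proof}
For $|x|\le\tau$ it suffices to note that the $L^1$ norm of the symbol is $O(\tau^{-3-l})$.

Let $\rho=|x|\ge\tau$, and let $\check f$ be the one-dimensional inverse transform of $f$. The three-dimensional inverse transform of $f(t,|\eta|)$ is $-\check f'(\rho)/(2\pi\rho)$. We must therefore bound $\rho^{m-|\alpha|-2}|\check f^{(m)}(\rho)|$ for $1\le m\le|\alpha|+1$.

If $m\ge d$, admissibility gives, for any $N'$,
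\begin{equation}\label{bump}
|\check f^{(m)}(\rho)|\lesssim\tau^{d-m-1}\sum_j\Big(1+\frac{|\rho+j\vv t|}\tau\Big)^{-N'} .
\end{equation}
The quantity to be bounded is thus at most $C\rho^{-1}\tau^{-2-l}$ times this sum. Consider the term $j=-1$ in the region $\rho\ge\vv t/2$. There $\rho\gtrsim\tau^2$, and we obtain the first part of $\Phi_l$. In all other cases $|\rho+j\vv t|\ge\rho$, and we obtain the second part.

The only case left is $m=1$, $d=2$. Then $\check f'(\rho)=-\int_\rho^\infty\check f''$, so \eqref{bump} gives $|\check f'(\rho)|\lesssim w^{-N}$. This term is $O(\rho^{-3-l}w^{-N})$, and it is the Riesz wave.
\end{proof}

Let $\mathbb W_n(t,x):\mathcal N\to\mathcal N$ be the map $(\varrho_0,\mm_0,\pp_0)\mapsto W(t,x)$ of \eqref{W}, with $\mu_n,\kappa_n$ in place of $\mu,\kappa$.

\begin{proposition}\label{prop:green}
Given $N$, the decomposition \eqref{G} can be chosen so that
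\[
\|\mathbb F\|\lesssim\Phi_0,\qquad\|\nabla_x\mathbb F\|+\|\mathbb F\Po\|+\|\mathcal R\|\lesssim\Phi_1\qquad(t\ge0),
\]
\[
\|\mathbb W_n\|\lesssim\Phi_0,\qquad\|\mathbb F-\mathbb W_n\Pz\|\lesssim\Phi_1\qquad(t\ge1).
\]
\end{proposition}

\begin{proof}
Let $\mathsf E(t,r)=\sum_je^{t\lambda_j(r)}\Pi_j(r)$. We index its rows and columns by $\varrho,\parallel,\pp$. For $y,z\in\{\varrho,\pp\}$, the entries of $e^{t\Lambda}$ are
\[
\mathsf E_{yz},\qquad\eta_i\frac{\mathsf E_{y\parallel}}r,\qquad\eta_i\frac{\mathsf E_{\parallel z}}r,\qquad
\delta_{ik}e^{t\lambda_\perp}+\eta_i\eta_k\frac{\mathsf E_{\parallel\parallel}-e^{t\lambda_\perp}}{r^2}.
\]
The radial factors are even in $r$, since $r\omega=(-r)(-\omega)$. They are smooth, since $\Lambda(0)=0$. By \eqref{eig}, the functions $f_j=\chi e^{t(\lambda_j-ij\vv r)}\Pi_j$ and $\chi e^{t\lambda_\perp}$ are admissible.

Hence Lemma \ref{lem:fourier} applies to each entry of $\chi e^{t\Lambda}$ with $d=|\alpha|$, and each further factor $\eta$ raises $l$ by one. Since $U$ and $V$ are polynomials and $V(0)\Po=0$, we obtain the bounds on $\mathbb F$, $\nabla_x\mathbb F$ and $\mathbb F\Po$.

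The symbol of $\mathbb W_n$ has the same form, with $f_j^0=e^{-a_jr^2t}\Pi_j(0)$ and $e^{-\mu_nr^2t}$. For $t\ge1$ these are admissible. By \eqref{eig}, $\tau(f_j-f_j^0)$ is admissible and vanishes at $r=0$, so $(f_j-f_j^0)/r$ is admissible. The same holds for the transverse mode. Lemma \ref{lem:fourier} therefore applies to the difference of the symbols with $d=|\alpha|-1$. This proves the two bounds involving $\mathbb W_n$.

For the remainder, let $N_1=N+4$ and use Proposition \ref{prop:LS} with the exponent $6N_1+1$. It gives $\|\mathcal R\|\lesssim(1+t)^{-6N_1-1}$. Iterating the formula
\[
\pa_{\eta_i}T_\eta(t)=-i\int_0^tT_\eta(t-s)\,\xi_i\,T_\eta(s)\,ds
\]
and using \eqref{Ta}, we find $|\pa_\eta^\alpha T_\eta(t)h|_k\lesssim(1+t)^{2|\alpha|+1}|h|_{k+|\alpha|}$. The derivatives of $\chi Ue^{t\Lambda}V$ are $O((1+t)^{|\alpha|})$. Integration by parts gives $\|\mathcal R\|\lesssim(1+t)^{4N_1+1}\br x^{-2N_1}$. The geometric mean of the two bounds is $(1+t)^{-N_1}\br x^{-N_1}\lesssim\Phi_1$.
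\end{proof}

\subsection{Reduction to a scalar inequality}

Let $F$ be a solution of order $K$, let $T<T_*$, and put $A=A_K(T)$. The notation $X\lesssim_AY$ means $X\le CA^CY$, with $C$ independent of $F$ and $T$. We define
\[
u(t,x)=\|g(t)\|_{L^2(B_1(x)\times\R^3)},\qquad(\Phi\star S)(t,x)=\int_0^t\!\!\int\Phi(t-s,x-y)S(s,y)\,dyds .
\]
The Gagliardo--Nirenberg inequality on the unit balls of $\R^6$ shows that, for $0<\vartheta<1$ and $K\ge(j+3)/\vartheta$,
\begin{equation}\label{interp}
[h]_j(x)\lesssim\|h\|_K^{\vartheta}\,\|h\|_{L^2(B_1(x)\times\R^3)}^{1-\vartheta}.
\end{equation}

\begin{proposition}\label{prop:scalar}
Let $N\ge4$ and $1<p<2$. If $K$ is large enough, depending on $N$ and $p$, then on $[0,T]\times\R^3$
\begin{align}
u+|g|_{L^2_\xi}&\lesssim_A\Phi_0+\Phi_1\star u^p,\label{scalar}\\
|g-W|_{L^2_\xi}&\lesssim_A\Phi_1+\Phi_1\star u^p\qquad(t\ge1).\label{scalarW}
\end{align}
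\end{proposition}

\begin{proof}
Let $S_n=Q(g,g)+(L-L_n)g$, so that $\Pz S_n=0$. Then
\[
g(t)=\mathbb G^tg(0)+\int_0^t\mathbb G^{t-s}S_n(s)\,ds .
\]
To justify this, take the Fourier transform of the equation for $\chi(|x|/R)g$, apply Duhamel's formula, and transform back. Then let $R\to\infty$, using that $\mathbb F$ and $\mathcal R$ are integrable in $x$.

By Lemma \ref{lem:bil} and \eqref{interp},
\[
\sum_{|\alpha|\le4}|\pa_x^\alpha S_n|_{k'}\lesssim_Au^p+\epsilon_n .
\]
By Proposition \ref{prop:green}, the time integral is therefore $\lesssim_A\Phi_1\star(u^p+\epsilon_n)$. By \eqref{slow} and the decay of $g(0)$, we have $|\mathbb G^tg(0)|_{L^2_\xi}\lesssim_A\Phi_0$.

The bounds on $\nabla_x\mathbb F$ and $\mathcal R$ show that $\mathbb G^tg(0)$ differs from $\mathbb F(t,x)\int g(0,y)\,dy$ by $\lesssim_A\Phi_1$. For $t\ge1$ we may then replace $\mathbb F$ by $\mathbb W_n\Pz$, with the same error. Now let $n\to\infty$. The kernels $\mathbb W_n$ converge pointwise, by dominated convergence in \eqref{W}.
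\end{proof}

\begin{lemma}\label{lem:ext}
Let $N\ge0$. If $K$ is large enough, there is $B\lesssim_A1$ such that on $[0,T]\times\R^3$
\[
u(t,x)\le B\exp\Big(B\int_0^t\|u(s)\|_{L^\infty}^{19/20}\,ds\Big)\,w(t,x)^{-N}.
\]
\end{lemma}

\begin{proof}
Use \eqref{scalar} with $p=39/20$ and with $N+4$ in place of $N$. Then $w^N\Phi_0\lesssim1$ and $\|w^N\Phi_1(t)\|_{L^1}\lesssim1$. The bounded weight $w_R=\min\{w,R\}$ satisfies $w_R(t,x)\le w(t-s,x-y)\,w_R(s,y)$. Hence $Z(t)=\sup_xw_R^Nu$ is bounded on $[0,T]$, and
\[
Z(t)\le B+B\int_0^t\|u(s)\|_{L^\infty}^{19/20}Z(s)\,ds .
\]
Apply Gronwall's inequality and let $R\to\infty$.
\end{proof}

\section{Decay of large solutions}\label{sec:decay}

In this section $K=K_0$ is a fixed large integer, and $T$ and $A$ are as above.

\subsection{Entropy estimate}

Let
\[
\mathfrak d(t,x)=\sup\Big\{\Big|\int Q(F,F)\varphi\,d\xi\Big|:\ \varphi\in C_c^1(\R^3),\ |\nabla\varphi|\le1\Big\}.
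\]

\begin{lemma}\label{lem:H}
We have $\displaystyle\sup_{t\le T}\|g(t)\|_{L^2_{x,\xi}}^2+\int_0^T\!\!\int\mathfrak d^2\,dxdt\lesssim_A1$.
\end{lemma}

\begin{proof}
Since $F$ may vanish, we work first with $G=F+\delta\br\xi^{-24}$, where $0<\delta<1/2$. For $\varphi$ as above, $|\varphi'+\varphi_*'-\varphi-\varphi_*|\le\theta|\xi-\xi_*|$. We use the symmetrized weak form of $Q_n$, the Cauchy--Schwarz inequality, \eqref{kernel}, and the inequality $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$. They give
\[
\Big|\int Q_n(G,G)\varphi\,d\xi\Big|^2\le-CA^2\int Q_n(G,G)\log G\,d\xi .
\]
By Lemma \ref{lem:bil} we may let $n\to\infty$. The same lemma gives $Q(G,G)-Q(F,F)=O(\delta\br\xi^{-12})$, while $|\log G|\lesssim_A|\log\delta|+\log\br\xi$. Hence
\[
\mathfrak d^2\le-CA^2\int Q(F,F)\log(G/\M)\,d\xi+O(\delta|\log\delta|).
\]
Put $H(G)=G\log(G/\M)-G+\M$. Then $(\pa_t+\xi\cdot\nabla_x)H(G)=Q(F,F)\log(G/\M)$. Letting $\delta\to0$, we obtain
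\begin{equation}\label{locH}
\pa_t\int H(F)\,d\xi+\nabla_x\cdot\int\xi H(F)\,d\xi+cA^{-2}\mathfrak d^2\le0
\end{equation}
in the sense of distributions.

Since $0\le F\le A$, we have $g^2\lesssim_AH(F)\lesssim_A\br\xi^2|g|^{1/2}$. By Lemma \ref{lem:ext} and \eqref{interp}, $|g|\le C(A,T)\br x^{-8}\br\xi^{-14}$ on $[0,T]$. We may therefore integrate \eqref{locH} over $\R^3$, and the flux term vanishes. Finally, $\iint H(F_0)\lesssim_A1$.
\end{proof}

\begin{lemma}\label{lem:quiet}
Let $y(t)=\|u(t)\|_{L^{9/4}}$, and let $0<\delta<1\le\ell$. There is $T_1\le C(A\ell/\delta)^C$ such that, if $T\ge T_1$, then $y\le\delta$ on some interval $[t_1-\ell,t_1]\subset[0,T_1]$.
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$ and $T\ge1$. Call $t$ \emph{bad} if $\|Q(F,F)(t)\|_{L^\infty_{x,\xi}}>\epsilon$. By Lemma \ref{lem:bil} and the equation, the Lipschitz constant of $Q(F,F)$ in $(t,x,\xi)$ is $\lesssim_A1$.

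Near a point where $|Q(F,F)|>\epsilon$, this function keeps its sign and exceeds $\epsilon/2$ in modulus on a ball of radius $r$, with $\epsilon\lesssim_Ar\le1$. Testing with a bump function of height comparable to $r$, we find $\mathfrak d\gtrsim_A\epsilon^5$ on a set of $(t,x)$-measure $\gtrsim_A\epsilon^4$. By Lemma \ref{lem:H}, the number of intervals $[j,j+1]$, $j\in\mathbb N$, that contain a bad time is $\lesssim_A\epsilon^{-14}$. So there is $T_1\lesssim_A\epsilon^{-15}\ell$ such that, if $T\ge T_1$, then $[0,T_1]$ contains an interval of length $\ell+\epsilon^{-1/4}$ with no bad time.

On that interval $\|\nabla_{x,\xi}Q(F,F)\|_{L^\infty}\lesssim_A\epsilon^{1/2}$, by interpolation with the second derivatives. For any $t_0$,
\[
(\pa_t+\xi\cdot\nabla_x)\big((t-t_0)\nabla_x+\nabla_\xi\big)F=\big((t-t_0)\nabla_x+\nabla_\xi\big)Q(F,F).
\]
Let $t$ lie in the final part of length $\ell$ of the interval, and integrate along characteristics from $t_0=t-\epsilon^{-1/4}$ to $t$. This gives $\epsilon^{-1/4}\|\nabla_xF(t)\|_{L^\infty}\lesssim_A1$.

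Let $m=\|g(t)\|_{L^\infty}$. It follows that $|g(t)|\ge m/2$ on a set of measure $\gtrsim_A(m\epsilon^{-1/4})^3m^3$. Lemma \ref{lem:H} then gives $m\lesssim_A\epsilon^{3/32}$. Since $u^2\lesssim_Am$ and $\|u\|_{L^2}\lesssim_A1$,
\[
y(t)\le\|u\|_{L^2}^{8/9}\|u\|_{L^\infty}^{1/9}\lesssim_A\epsilon^{1/192}.
\]
It remains to choose $\epsilon=(\delta/(CA^C))^{192}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

Take $p=39/20$, so that $\|u^p\|_{L^{15/13}}=y^p$. The function $y$ is continuous, by Lemma \ref{lem:ext} and dominated convergence. By \eqref{PhiLq},
\[
\|\Phi_0\|_{L^{9/4}}\lesssim(1+t)^{-5/6},\qquad\|\Phi_1\|_{L^{45/26}}\lesssim(1+t)^{-19/18}.
\]
Lemma \ref{lem:H}, \eqref{scalar} and Young's inequality give a number $1\le B\lesssim_A1$ such that $y\le B$ and
\begin{equation}\label{y}
y(t)\le B(1+t)^{-5/6}+B\int_0^t(1+t-s)^{-19/18}y(s)^p\,ds .
\end{equation}
Let $C_1\ge18$ satisfy $\int_0^t(1+t-s)^{-19/18}(1+s)^{-5/6}ds\le C_1(1+t)^{-5/6}$. Choose $\delta$ and then $\ell$, with $\delta^{-1},\ell\lesssim_A1$, so that
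\[
C_1B\delta^{p-1}\le\tfrac14,\qquad B\ell^{-5/6}+18B^3\ell^{-1/18}\le\tfrac\delta4 .
\]

Suppose that $T\ge T_1$, and let $t_1$ be given by Lemma \ref{lem:quiet}. If $t\ge t_1$ and $y\le\delta$ on $[t_1-\ell,t]$, then \eqref{y} gives $y(t)\le\delta/2$. By continuity, $y\le\delta$ on $[t_1,T]$. If $T<T_1$, put $t_1=T$.

In both cases $t_1\lesssim_A1$ and $y^p\le\delta^{p-1}y+B^2\one_{[0,t_1]}$. By \eqref{y}, the number $Y=\sup_{t\le T}(1+t)^{5/6}y(t)$ satisfies
\[
Y\le B+\tfrac14Y+C_1B^3(1+t_1)^{5/6}.
\]
Thus $Y\lesssim_A1$, and $\|u^p(t)\|_{L^{15/13}}\lesssim_A(1+t)^{-13/8}$.

By \eqref{PhiLq}, $\|\Phi_1\|_{L^{15/2}}\lesssim(1+t)^{-9/5}$ and $\|\Phi_1\|_{L^{30/19}}\lesssim(1+t)^{-11/12}$. Therefore
\[
\|\Phi_1\star u^p\|_{L^\infty}\lesssim_A(1+t)^{-13/8},\qquad\|\Phi_1\star u^p\|_{L^2}\lesssim_A(1+t)^{-11/12}.
\]
These decay faster than $\|\Phi_0\|_{L^\infty}\lesssim(1+t)^{-3/2}$ and $\|\Phi_0\|_{L^2}\lesssim(1+t)^{-3/4}$. The theorem follows from \eqref{scalar} at $t=T$. \qed

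\section{Global wave structures}\label{sec:global}

We now prove Theorem \ref{thm:main} with $\delta_0=1/(1+C_0)$. By Theorem \ref{thm:decay} and \eqref{interp} with $\vartheta=1/2$,
\[
\|g(t)\|_j\lesssim A_K(t)^{(1+C_0)/2}(1+t)^{-3/4}\qquad\text{if }K\ge\max\{K_0,2j+6\}.
\]
Under \eqref{hyp} the right-hand side is bounded. After renaming $j$ as $K$, we may assume that $A_K(t)$ is bounded. From now on constants may depend on this bound. We shall increase $K$ finitely many times.

Theorem \ref{thm:decay} and Lemma \ref{lem:ext} give, for any prescribed $N'$,
\begin{equation}\label{known}
\|u(t)\|_{L^\infty}\lesssim(1+t)^{-3/2},\qquad\|u(t)\|_{L^2}\lesssim(1+t)^{-3/4},\qquad u\lesssim w^{-N'}.
\end{equation}
Only scalar inequalities and interpolation are used in the rest of the proof, so we rescale $x$ to have $\vv=1$. Fix $\delta=\varepsilon/12$, and put
\[
r=|x|,\qquad d=|r-t|,\qquad\Gamma=\{(t,x):|x|\le2(1+t)\},
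\]
\[
\Theta(t,x)=\tau^{-1}(\tau+r)^{-3}+\tau^{-3}(\tau+d)^{-2}.
\]
Then $\Phi_1\lesssim\Theta\approx\tau^{-1}\Psi_0$.

\subsection{Inside the finite Mach number region}

Let $\one_\Sigma$ be the indicator function of the shell $\Sigma=\{(t,x):||x|-t|\le(1+t)^{1/2+\delta}\}$. We introduce two kernels and three sources:
\[
D=(\tau+|x|)^{-4},\qquad H=\tau^{-5}\one_\Sigma,
\]
\[
S_1=(\tau+|x|)^{-6}\one_\Gamma,\qquad S_2=\tau^{-9}\one_\Gamma,\qquad S_3=\tau^{-8}\one_\Sigma .
\]
Note that $\Sigma\subset\Gamma$.

\begin{lemma}[Wave interactions]\label{lem:conv}
Let $S=S_1+S_2+S_3$. On $\Gamma$ we have $(D+H)\star S\lesssim(1+t)^{2\delta}\Theta$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large and $r>0$. Put $\ell=(1+t)^{1/2+\delta}$, and note that $\Theta\gtrsim t^{-7/2}$ on $\Gamma$. For functions of $\rho=|y|$ and $\rho'=|x-y|$ we use bipolar coordinates:
\begin{equation}\label{bip}
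dy=2\pi r^{-1}\rho\rho'\,d\rho\,d\rho',\qquad|\rho-\rho'|\le r\le\rho+\rho'.
\end{equation}

\emph{Case 1: $s\le3t/4$, kernel $D$.} We have $\int_0^tS(s,y)\,ds\lesssim t^\delta\br y^{-7/2}$. Splitting at $|y|=(\tau+r)/2$, we bound the contribution by
\[
t^\delta\int(\tau+|x-y|)^{-4}\br y^{-7/2}dy\lesssim t^\delta\big((\tau+r)^{-4}+\tau^{-1}(\tau+r)^{-7/2}\big)\lesssim t^\delta\Theta .
\]

\emph{Case 2: $s\le3t/4$, kernel $H$.} The contribution is at most $Ct^{-5/2}\iint_ES$, where
\[
E=\{(s,y):\ s\le3t/4,\ |\rho'+s-t|\le\ell\}.
\]
Since $S$ is integrable in space and time, this is $O(t^{2\delta}\Theta)$ when $d\le10\ell$.

Let $d>10\ell$. On $E\cap\Gamma$ we have $d\le\ell+3s+2$, so $s\ge d/5$. Consider a dyadic range $s_0\le s\le2s_0$ with $d/5\le s_0\le t$. For fixed $y$, the variable $s$ lies in an interval of length $2\ell$. Hence $S_1+S_2$ contributes $O(\ell s_0^{-3/2})$ to $\iint_ES$.

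For $S_3$, integration in $s$ gives $O(s_0^{-7/2+\delta})$, on the set where $\rho\lesssim s_0$ and $|\rho+\rho'-t|\le2\ell$. By \eqref{bip}, this set has volume $\lesssim r^{-1}s_0t\,\ell\min\{r,s_0\}$. This is $O(\ell s_0^2)$, because either $r\ge t/2$, or else $d\ge t/2$ and $s_0\gtrsim t$.

Summing over the dyadic ranges, we obtain
\[
t^{-5/2+\delta}\,\ell\,d^{-3/2}\lesssim t^{-3/2+2\delta}d^{-2}\lesssim t^{2\delta}\Theta .
\]

\emph{Case 3: $s\ge3t/4$, source $S_1$.} We have $\int_0^t(D+H)(t',z)\,dt'\lesssim t^\delta|z|^{-2}$. The contribution is bounded by
\[
t^\delta\int|x-y|^{-2}(\tau+|y|)^{-6}dy\lesssim t^\delta\tau^{-3}(\tau+r)^{-2}\lesssim t^\delta\Theta .
\]

\emph{Case 4: $s\ge3t/4$, sources $S_2$ and $S_3$.} Since $\|D(t')\|_{L^1}\lesssim(1+t')^{-1/2}$ and $S_2+S_3\lesssim t^{-4}$, the kernel $D$ contributes $O(t^{-7/2})$. Since $\|H(t')\|_{L^1}\lesssim t^\delta$, the pair $(H,S_2)$ contributes $O(t^{-7/2+\delta})$.

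The pair $(H,S_3)$ contributes only if $r\ge t/2-2\ell\ge t/4$. In that case \eqref{bip} shows that, at time $s=t-t'$, the two shells meet in a set of volume $\lesssim\ell(1+t')^{3/2+\delta}$. The contribution is bounded by
\[
t^{-4}\ell\int_0^t(1+t')^{-1+\delta}dt'\lesssim t^{-7/2+2\delta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inside}
On $\Gamma\cap\{t\ge1\}$ we have $|g-W|_{L^2_\xi}\lesssim t^{5\delta}\Theta$.
\end{proposition}

\begin{proof}
In the definition of $\Phi_l$ take the parameter $N_2\ge4+4/\delta$. Outside $\Sigma$ we have $d/\tau\ge\tau^{2\delta}$, and hence $\tau+r\lesssim(d/\tau)^{1+1/\delta}$. Therefore
\begin{equation}\label{shape}
\Phi_1\lesssim D+H,\qquad\Phi_0^2\one_\Gamma\lesssim S_1+S_3 .
\end{equation}

Choose $p\in(1,2)$ with $(2-p)(N_2+10)\le\delta$. Outside $\Gamma$ we have $w\gtrsim(1+t+r)^{1/2}$, and we use the last bound in \eqref{known}. Inside $\Gamma$ we distinguish whether or not $u\le(1+t)^{-N_2-10}$. This gives
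\[
u^p\lesssim(1+t)^\delta u^2\one_\Gamma+(1+t+r)^{-N_2-10}.
\]
By \eqref{slow},
\begin{equation}\label{quad}
\Phi_1\star u^p\lesssim\Phi_1+(1+t)^\delta\,\Phi_1\star(u^2\one_\Gamma).
\end{equation}

We first insert \eqref{known} in \eqref{quad}. Let $t\ge4$. The times $s\le\sqrt t$ contribute $O(\Phi_1)$ to $\Phi_1\star(u^2\one_\Gamma)$, by \eqref{slow} and the integrability of $\|u(s)\|_{L^2}^2$. By \eqref{PhiLq} with $q=\infty$ and $q=1$, the remaining times contribute at most a constant times
\[
\int_{\sqrt t}^t\min\{(1+t-s)^{-2}s^{-3/2},\,s^{-3}\}\,ds\lesssim t^{-9/4}.
\]
By \eqref{scalar} we get $u\lesssim(1+t)^\delta(\Phi_0+(1+t)^{-9/4})$, and this bound is trivial for $t\le4$.

By \eqref{shape}, it follows that $u^2\one_\Gamma\lesssim(1+t)^{2\delta}(S_1+S_2+S_3)$. We insert this in \eqref{quad} and apply Lemma \ref{lem:conv}. The proposition then follows from \eqref{scalarW}.
\end{proof}

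\subsection{Outside the finite Mach number region, and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\ge1$. By \eqref{known}, \eqref{interp} and Proposition \ref{prop:green}, we have $|g-W|_{L^2_\xi}\lesssim w^{-N'}$ for any prescribed $N'$. Outside $\Gamma$ we have $\Theta^{-1}\le\tau(\tau+r)^3\lesssim w^7$. Together with Proposition \ref{prop:inside}, this gives, for all $x$,
\[
|g-W|_{L^2_\xi}\lesssim\min\{t^{5\delta}\Theta,\,w^{-N'}\}.
\]
The right-hand side changes by a bounded factor under bounded translations of $x$. Moreover, $\|W(t)\|_K$ is bounded for $t\ge1$, by \eqref{W}. We apply \eqref{interp} with $\vartheta=\delta$, and use the bound $\Theta^{-1}\lesssim\tau^7w^3$, which holds everywhere. This yields
\[
[g-W]_N\lesssim(t^{5\delta}\Theta)^{1-2\delta}w^{-\delta N'}\lesssim t^{12\delta}\,\Theta\,w^{1-\delta N'} .
\]
With $N'\ge(N+1)/\delta$, this is the first estimate in \eqref{main}. The second follows, since Lemma \ref{lem:fourier} gives $[W]_N\lesssim\Psi_N$.
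\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lq}]
For $1\le q\le2$ we have $\|\Psi_4(t)\|_{L^q}\lesssim t^{-2+5/(2q)}$. This gives the upper bound. It also reduces the lower bound to the same bound for the pressure $\pp$ of $W$.

If $(\mm_0,\pp_0)\ne0$, Plancherel's theorem gives $\|\pp(t)\|_{L^2}^2\gtrsim t^{-3/2}$ for large $t$. By \eqref{W}, $\pp(t)$ is the value at time $t$ of a solution of the wave equation with data $(\pp_0G,-\vv^2\mm_0\cdot\nabla G)$, where $G$ is the heat kernel at time $at$. Kirchhoff's formula gives $\|\pp(t)\|_{L^\infty}\lesssim t^{-1}\|\nabla^2G\|_{L^1}\lesssim t^{-2}$. Hence
\[
\|\pp\|_{L^q}^q\ge\|\pp\|_{L^2}^2\,\|\pp\|_{L^\infty}^{q-2}\gtrsim t^{5/2-2q}.
\]
If $(\mm_0,\pp_0)=0$, then $W$ is a heat kernel times a fixed function of $\xi$. It is bounded in $L^1$, and the last assertion follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
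We use \cite[Theorem 1.1]{Strain}, which rests on \cite{GS}. For the kernels \eqref{noncutoff} with $\gamma>-3$ and for each integer $K'\ge4$, it implies the following. If $\sum_{|\alpha'|\le K'}\|\br\xi^{3K'}\pa_{x,\xi}^{\alpha'}f(0)\|_{L^2}$ is small and $\M+\M^{1/2}f(0)\ge0$, then \eqref{BE} has a global solution $F=\M+\M^{1/2}f\ge0$ with $\sup_t\|f(t)\|_{H^{K'}(\R^6)}<\infty$.

Take $K'=K+4$. By Sobolev embedding, $A_K(t)$ is bounded, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
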